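\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\DeclareMathOperator{\cng}{cong}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\fout}{f^{\mathrm{out}}}
\newcommand{\bigO}{\mathcal{O}}

\title{Confluent Flows with Logarithmic Congestion\\ at No Extra Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flow is confluent if every vertex forwards all of its traffic along a single arc, as in next-hop routing and in radial power networks.
Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram, and Vetta showed that a flow to $k$ sinks can be made confluent while its vertex congestion grows by a factor of at most $1+\ln k$.
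Their algorithm does not control the cost of the flow.
Independent randomized rounding preserves the cost in expectation, but its known congestion guarantees are polynomially weaker.

We settle the cost version of this rounding problem.
Given any flow and any nonnegative arc costs, we compute in deterministic polynomial time a confluent flow that costs \emph{no more} than the given flow and whose congestion is larger by a factor of $\bigO(\log k)$.
This factor is optimal up to a constant, even without costs.
It follows that every acyclic flow of congestion $1$ is a convex combination of confluent flows of congestion $\bigO(\log k)$.
\end{abstract}

\section{Introduction}

In many networks, traffic that has met cannot separate again.
A router keeps one next hop per destination, an exit sign points in one direction, and a radial power network supplies each consumer through one line.
Choosing such a routing involves two competing goals.
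Short routes keep the total cost low, but they may funnel most of the demand through a few vertices.
Balanced routes avoid this, but they may take expensive detours.
The following problem asks for both.

\begin{center}
\begin{minipage}{0.88\textwidth}
\textsc{Minimum-Cost Confluent Flow (MCCF)}\\[4pt]
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\textbf{Input:} & A directed graph $G=(V,A)$ with $k$ sinks, demands $d\colon V\to\mathbb{Q}_{\ge0}$, costs $c\colon A\to\mathbb{Q}_{\ge0}$, and a capacity $U$.\\
\textbf{Solution:} & A flow $F$ that routes all demands to the sinks, uses at most one outgoing arc of each vertex, and puts load at most $U$ on each vertex.\\
\textbf{Objective:} & Minimize $c(F):=\sum_{a\in A}c(a)F(a)$.
\end{tabular}
\end{minipage}
\end{center}

Without costs, the problem has been well understood for two decades.
Chen et al.~\cite{CKL} turn any flow of congestion $U$ into a confluent flow of congestion at most $(1+\ln k)U$.
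They also show that the harmonic number $H_k$ is a lower bound on this loss, and that the minimum congestion is NP-hard to approximate within $\frac12\log_2k$.
The capacity must therefore be relaxed by a logarithmic factor.
The question is whether this relaxation also suffices to match the cost of the splittable flow.
It is the confluent counterpart of the much-studied cost question for unsplittable flows, and to our knowledge it has remained open.

\subsection{Our contributions}

We answer the question affirmatively; Table~\ref{tab} compares the guarantees.
Our main result (Theorem~\ref{thm:main}) rounds any flow to a confluent flow of no larger cost and of congestion larger by a factor of $\bigO(\log k)$.
For \textsc{MCCF}, this gives a solution of at most the optimal cost that exceeds the capacity by a factor of $\bigO(\log k)$.

\begin{table}[h]
\centering
\begin{tabular}{@{}lll@{}}
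\toprule
Method & Congestion & Cost\\
\midrule
Independent rounding, unit demands \cite{CRS} & $\bigO(U^2\log^3n)$ & $c(f)$ in expectation\\
Chen et al.\ \cite{CKL} & $(1+\ln k)\,U$ & no guarantee\\
Theorem~\ref{thm:main} & $\bigO(\log k)\,U$ & at most $c(f)$\\
\midrule
Lower bound \cite{CKL} & $H_k\,U$ & even without costs\\
\bottomrule
\end{tabular}
\caption{Rounding a flow $f$ of congestion $U$ in a graph with $n$ vertices and $k$ sinks.}
\label{tab}
\end{table}

Our starting point is the randomized rounding recently analyzed by Wallisch, Benigni, Hartmann, and Kellerhals~\cite{WBHK}.
They measure flow at the vertices and let each vertex draw one successor in proportion to the flow, which preserves every load in expectation.
Their key observation is that two rounded paths behave independently until they first meet, so the loss can be charged to the meeting points.

Meeting points also play a role in our algorithm.
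Paths that arrive along different arcs can meet only at a vertex with several incoming arcs.
We correlate the choices of successors so that the inflow of these vertices stays \emph{fixed}, while vertices with a single incoming arc may fluctuate within constant bounds.
The main work is to show that these restrictions never block the rounding (Section~\ref{sec:round}).
The result is a confluent flow with a small combination of cost and an exponential congestion penalty.
We then pay for the penalty with the savings obtained by doubling the capacity beforehand (Section~\ref{sec:exact}).

\subsection{Related work}

\paragraph{Confluent flows.}
Chen, Rajaraman, and Sundaram~\cite{CRS} introduced the congestion problem and the independent rounding mentioned above.
Wallisch et al.~\cite{WBHK} show that this rounding loses at most a factor of $\sqrt n$ in the sum of the squared loads.
From Chen et al.~\cite{CKL} we borrow the contraction of vertices with one outgoing arc, the augmentation along alternating cycles, and an exponential potential on the sinks.
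Their augmentations are used in one direction only, the one that lowers loads, and this direction may raise the cost.
Ours can be used in both directions.

Later work treats vertices with several permitted successors~\cite{DSVW} and nonuniform capacities~\cite{SVW,SV}; see also the survey by Shepherd~\cite{She}.
Golin, Khodabande, and Qin~\cite{GKQ} obtain polylogarithmic bounds on congestion and maximum path length in order to approximate confluent flows over time.
None of these results bounds the total cost by that of the splittable flow.

\paragraph{Cost-preserving rounding.}
Dinitz, Garg, and Goemans~\cite{DGG} make a single-source flow $f$ unsplittable while adding at most the largest demand $d_{\max}$ to each arc.
Goemans conjectured that this is possible without raising the cost, and a counterexample was found in 2026 (see~\cite{Ge}).
Skutella~\cite{Sku} preserves the cost with at most $2f(a)+d_{\max}$ on each arc $a$.
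Our theorem is an analogue of Skutella's for confluent flows.

Moving along a cycle in the better of its two directions is the principle of pipage and dependent rounding~\cite{AS,GKPS}, and our counting argument is in the spirit of iterative relaxation~\cite{LRS}.
We take the idea of first reoptimizing over an enlarged region from Linhares and Swamy~\cite{LS} and Swamy, Traub, Vargas Koch, and Zenklusen~\cite{STVZ}.
Their reductions require a rounding with two-sided error bounds, and we use the penalty term in its place.

\subsection{An Operator's Perspective}

The model covers a network with one destination: make each of the $k$ links into the destination end in a sink of its own.
An undirected link is represented by two opposite arcs.
If the costs are link delays, then our routing has an average delay no larger than that of the best splittable routing within the capacity.
There are two limitations.
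All vertices have the same capacity, and the constants in our bound are large, as we have not tried to optimize them.

\section{Preliminaries}

Graphs are directed and may have parallel arcs.
The $k\ge1$ sinks have no outgoing arcs.
For $f\colon A\to\mathbb{R}_{\ge0}$, let $\fin(v)$ and $\fout(v)$ be the sums of $f$ over the arcs entering and leaving $v$.
We call $f$ a \emph{flow} if
\[
  \fout(v)=d(v)+\fin(v)\qquad\text{for every vertex $v$ that is not a sink.}
\]
The \emph{load} of any vertex $v$ is $d(v)+\fin(v)$, and the \emph{congestion} $\cng(f)$ is the largest load.
The \emph{support} $\supp(f)$ is the set of arcs with positive flow.
A flow is \emph{acyclic} if its support has no directed cycle, and \emph{confluent} if its support has at most one arc leaving each vertex.
In an acyclic confluent flow, loads never decrease along the support, so the congestion is attained at a sink.
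We write $d(K):=\sum_{v\in K}d(v)$.
All inputs to algorithms are rational.

\section{Rounding with a Congestion Penalty}\label{sec:round}

In this section we prove the following trade-off.

\begin{theorem}\label{thm:penalty}
Let $f$ be an acyclic flow with $\cng(f)\le1$, let $c$ be arc costs of arbitrary sign, and let $\beta\ge0$.
In polynomial time one can compute a confluent flow $F$ with $\supp(F)\subseteq\supp(f)$ and
\[
  c(F)+\beta\,(3/2)^{(\cng(F)-1)/29}\;\le\;c(f)+2k\beta .
\]
\end{theorem}

The idea is as follows.
We shift flow along cycles until some vertex uses only one of its arcs, and then contract that vertex into its successor.
Vertices with several incoming arcs keep their inflow at most $1$.
Vertices with one incoming arc may raise their inflow up to $3$.
Reaching this limit takes away a degree of freedom.
However, a vertex of load $3$ cannot send everything to two vertices of inflow at most $1$.
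It must have a successor with only one incoming arc, and this successor lets us recover the lost degree of freedom.

\subsection{A Correlated Rounding Algorithm}

We first simplify the graph.
Delete all arcs without flow and all non-sinks of load zero.
If a vertex has exactly one outgoing arc, add a parallel copy with the same cost and zero flow.
While a vertex $u$ has more than two outgoing arcs, move the tails of two of them to a new vertex $u'$ of demand zero, and supply $u'$ through a new arc $(u,u')$ of cost zero.
The graph remains acyclic, all loads remain at most $1$, and every non-sink now has exactly two outgoing arcs.
An acyclic confluent flow in the new graph yields one in $\supp(f)$ with the same cost and congestion.

From now on, $f$, $d$, and $c$ denote the current flow, demands, and costs.
We call the remaining non-sinks \emph{active}, and we use the following terms.
\begin{itemize}
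\item A \emph{source} is an active vertex without incoming arcs.
\item A vertex is \emph{private} if it has exactly one incoming arc, whose tail is its \emph{parent}. It is \emph{shared} if it has at least two incoming arcs.
\item A vertex is \emph{early} if it has one or two incoming arcs and all of them come from sources of demand at most $8$. Every other vertex with an incoming arc is \emph{regular}.
\item An active vertex is \emph{heavy} if its demand exceeds $4$.
\end{itemize}
Note that every successor of a non-source is regular.

We maintain a partition of the active vertices into \emph{clusters}, which are initially singletons.
Each cluster $K$ has a \emph{root} $v$, and every other vertex of $K$ is private and has its parent in $K$.
The \emph{throughput} of $K$ is
\[
  \tau(K):=\fin(v)+d(K).
\]
By flow conservation, $\tau(K)$ is the total flow leaving $K$, and it bounds the load of every vertex in $K$.
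The algorithm maintains three invariants, all of which hold initially.
\begin{enumerate}
\item[(I1)] Every regular shared vertex, active or not, has inflow at most $1$.
\item[(I2)] Every regular private root $v$ has inflow at most $3$ or is \emph{overfull}.
Being overfull means that its inflow exceeds $3$, its cluster is $\{v\}$, its load is at most $4$, and it has an arc to a heavy private root or to a private sink.
We call such an arc a \emph{witness}.
\item[(I3)] Let $K$ be a cluster with root $v$.
If $v$ is regular, then $\tau(K)\le13$.
Otherwise, $d(K)$ plus the total demand of the in-neighbors of $v$ is at most $29$.
\end{enumerate}

\begin{observation}\label{obs}
Under the invariants, every regular private root has inflow at most $4$, and at most $3$ if it is heavy.
Every active vertex has load at most $29$, and every sink has inflow at most $29$.
\end{observation}
\begin{proof}
The first sentence follows from (I2), since a heavy vertex has load more than $4$.
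The inflow of an early vertex is at most the total demand of its in-neighbors, so (I3) gives $\tau(K)\le29$ for every cluster.
A private sink receives at most the load of its parent.
A shared sink receives at most $1$ if it is regular and at most $16$ if it is early.
\end{proof}

We also keep a number $c_0$, initially $0$, and a weight $\omega(t)$ for each sink $t$, initially $1$.
The algorithm is guided by the potential
\[
  \Psi:=c_0+c(f)+\beta\Phi,
  \qquad\text{where}\qquad
  \Phi:=\sum_{t\text{ sink}}\omega(t)\Bigl(1+\frac{\fin(t)}{29}\Bigr).
\]
It uses three kinds of steps.

\paragraph{Contraction.}
Suppose that an arc $a'=(u,v')$ has zero flow, and let $a=(u,v)$ be the other arc leaving $u$.
First delete $a'$.
If $v'$ is active and not a root, then $v'$ and its descendants in its cluster become a new cluster with root $v'$.

Next, record $a$ as the choice of $u$ and contract it.
That is, redirect all arcs entering $u$ to $v$ and add $c(a)$ to their costs, add $c(a)d(u)$ to $c_0$, add $d(u)$ to $d(v)$, and delete $u$ and $a$.
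If $u$ was the root of the cluster containing $v$, then $v$ becomes its root.
If $v$ is a sink, multiply $\omega(v)$ by $1+d(u)/58$.

\medskip
The other two steps are used when all arcs have positive flow.
A regular shared vertex is called \emph{anchored}.
A regular private root $v$ with cluster $K$ is called
\begin{itemize}
\item \emph{loose} if $K=\{v\}$, one of its arcs enters an anchored vertex, and the other enters a heavy private root;
\item \emph{frozen} if it is not loose, and $\fin(v)\ge3$ or $\tau(K)=13$;
\item \emph{adjustable} otherwise.
\end{itemize}
An arc is \emph{anchored} or \emph{frozen} if it enters such a vertex, and all other arcs are \emph{free}.
An anchored arc carries at most $1$ and a frozen arc at most $4$.
Arcs inside a cluster are free.

\paragraph{Merge.}
Suppose that a frozen root $v$ has cluster $\{v\}$, that one of its arcs is anchored, and that the other enters a frozen root whose cluster $K$ has $\tau(K)\le12$.
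Replace these two clusters by $\{v\}\cup K$, with root $v$.

\paragraph{Shift.}
We define an undirected multigraph $H$.
Its nodes are the active vertices, an extra node $v^-$ for each anchored vertex $v$, and a \emph{ground} node $z$.
Each arc $(u,v)$ that is not frozen gives one edge.
This edge joins $u$ to $v^-$ if $v$ is anchored, to $z$ if $v$ is a sink that is not anchored, and to $v$ otherwise.

Suppose that $H$ has a cycle, possibly formed by two parallel edges.
Traverse it, and let $\delta(a)$ be $1$ on the arcs traversed forward, $-1$ on those traversed backward, and $0$ elsewhere.
At a node of $H$, the sum of $\delta$ over entering arcs equals the sum over leaving arcs.
Hence adding a multiple of $\delta$ to $f$ preserves flow conservation and does not change the inflow of any anchored or frozen vertex.

Let $J$ be the set of all $\varepsilon$ such that $f+\varepsilon\delta$ is nonnegative and gives every adjustable root inflow at most $3$ and cluster throughput at most $13$.
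All these inequalities are strict at $\varepsilon=0$.
Moreover, $\delta$ has entries of both signs, since the graph is acyclic and $\delta$ is conserved at all active vertices.
So $J$ is a compact interval with $0$ in its interior.
As $\Psi$ is an affine function of $\varepsilon$, there is an endpoint $\varepsilon$ of $J$ at which $\Psi$ is no larger than at $0$.
Replace $f$ by $f+\varepsilon\delta$.

\begin{framed}
\begin{algo}[Summary]\label{alg}
\emph{Input:} A flow $f$, costs $c$, and a number $\beta$ as in Theorem~\ref{thm:penalty}.
\begin{enumerate}
\item Give every non-sink exactly two outgoing arcs.
\item While there is an active vertex, perform a contraction if possible, otherwise a merge if possible, and otherwise a shift.
\item Return the confluent flow $F$ in which every vertex uses its recorded arc.
\end{enumerate}
\end{algo}
\end{framed}

We remark that one could instead choose the endpoint of $J$ at random with mean zero.
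Then $F$ would equal the input flow in expectation, as in the rounding of~\cite{CRS,WBHK}.

\subsection{Analysis of the Algorithm}

The crucial fact is that a step is always available.
We prove it at the end of this section.

\begin{lemma}\label{lem:cycle}
Suppose that the invariants hold, there is an active vertex, all arcs have positive flow, and no merge is possible.
Then $H$ has a cycle.
\end{lemma}

We first verify the invariants.

\begin{lemma}\label{lem:contract}
A contraction preserves the invariants.
\end{lemma}
\begin{proof}
We use two general facts.
First, a source or an early vertex never becomes regular, because sources never gain arcs or demand.
Second, if a root ceases to be regular, then the second bound of (I3) follows from the first, as $13+8+8=29$.

\emph{Deleting $a'$.}
No load changes.
If $v'$ is active and not a root, it becomes a source, and both resulting clusters satisfy (I3) because their demands are at most that of the old cluster.
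Otherwise, if $v'$ is still regular, then it was regular and shared before.
Its inflow is thus at most $1$, which gives (I1) and (I2).
Witnesses of vertices other than $u$ are unaffected.
So the invariants hold, except that $u$ may have lost its witness.

\emph{Contracting $a$.}
The load of $v$ is unchanged and its inflow drops by $d(u)$.
The loads and inflows of all other remaining vertices are unchanged.

Suppose that $v$ lies in the cluster of $u$.
This cluster keeps its demand and throughput.
If $u$ was its root, then $u$ was not overfull, and $v$ inherits the incoming arcs of $u$ and with them the invariants.

Otherwise, $v$ is a sink or the root of another cluster $K$.
The cluster of $u$ disappears or only loses demand, and $\tau(K)$ is unchanged.
If $v$ was early, then $u$ was a source and the sum in (I3) is unchanged.
If $v$ was regular, then (I3) persists by the facts above.
It remains to check (I1) and (I2) when $v$ is regular afterwards.
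If $v$ was shared, its inflow is still at most $1$.
If $v$ was private, it now has exactly the incoming arcs of $u$, so $u$ was regular.
For shared $u$, the new inflow is at most $1$ by (I1).
For private $u$, the vertex $v$ stays private, its inflow does not grow, and it keeps its load, its cluster, and its outgoing arcs.

Finally, consider a witness $(p,w)$ with $p\ne u$.
We have $w\neq v$, because $w$ is private, so the witness is unaffected unless $w=u$.
In that case $u$ is a heavy private root, and $a$ carries more than $4$.
As $u$ is not a source, $v$ is regular.
By (I1) and (I2), $v$ is neither shared nor a private root.
Thus $v$ is a private sink, or it lies in the cluster of $u$ and becomes a heavy private root.
Either way, the redirected arc $(p,v)$ is a witness.
\end{proof}

\begin{lemma}\label{lem:shift}
Merges and shifts preserve the invariants.
\end{lemma}
\begin{proof}
Consider a merge of $\{v\}$ with a cluster $K$ rooted at $w$.
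Since $v$ is not loose, $w$ is not heavy.
Hence $v$ has no witness and has inflow at most $3$, and no witness enters $w$.
The new throughput is $\tau(K)$ plus the flow on the anchored arc of $v$, so it is at most $13$.

Now consider a shift.
Anchored and frozen vertices keep their inflows, adjustable roots are protected by the definition of $J$, and the second bound of (I3) does not involve the flow.
This leaves the loose roots.
Before the shift, each of them has load at most $1+3=4$ by Observation~\ref{obs}, so none of them is heavy.
Let $v$ be loose and let $w$ be the heavy private root that it feeds.
Then $w$ is frozen or adjustable, and its inflow is still at most $3$ after the shift.
So the load of $v$ is still at most $4$.
This gives (I3), and it gives (I2) with $(v,w)$ as the witness if one is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penalty}]
By Lemmas~\ref{lem:cycle}, \ref{lem:contract}, and~\ref{lem:shift}, Algorithm~\ref{alg} can always continue.
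Let $n$ be the initial number of active vertices.
There are $n$ contractions, and at most $n$ merges before each of them, since a merge reduces the number of clusters.
A shift empties an arc or freezes an adjustable root, and frozen roots stay frozen during consecutive shifts.
So there are $\bigO(n^3)$ steps.
If the initial flows and demands are multiples of $1/Q$ for an integer $Q$, then they remain so, because each quantity restricting $J$ changes at rate $0$ or $\pm1$.
Each weight $\omega(t)$ is a product of at most $n$ factors.
Hence the running time is polynomial.

We claim that $\Psi$ never increases.
This is clear for merges and shifts.
A contraction preserves $c_0+c(f)$, because $f(a)=d(u)+\fin(u)$.
It changes $\Phi$ only if $v$ is a sink.
In that case, let $r$ be the old inflow of $v$ and let $x:=d(u)$.
Then $0\le x\le r\le29$ by Observation~\ref{obs}, and
\[
  \Bigl(1+\frac{x}{58}\Bigr)\Bigl(1+\frac{r-x}{29}\Bigr)
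  \le 1+\frac{r-x}{29}+2\cdot\frac{x}{58}
  =1+\frac{r}{29}.
\]
This proves the claim.

Any flow in the graph after a contraction extends to the graph before it: put $0$ on $a'$, and put the load of $u$ on $a$.
The extension preserves the loads of the sinks and the sum of $c_0$ and the cost.
Undoing all contractions in this way yields $F$.
Thus $c(F)$ is the final value of $c_0$, and the load of a sink $t$ under $F$ is its final demand.

The initial demand of $t$ is at most $1$.
Each increase of this demand by some $x\le29$ multiplies $\omega(t)$ by $1+x/58\ge(3/2)^{x/29}$, where the inequality follows from the convexity of the exponential function.
The final value of $\Phi$ is therefore at least $(3/2)^{(\cng(F)-1)/29}$.
Its initial value is at most $2k$.
Comparing the initial and final values of $\Psi$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Suppose that $H$ is a forest.
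Let $n$ be the number of active vertices and $s$ the number of anchored vertices.
Let $X$, $Y$, and $Z$ be the numbers of anchored, free, and frozen arcs, and let $N$ be the number of components of $H$ that avoid the ground node.
Then $H$ has $n+s+1$ nodes, $X+Y$ edges, and $N+1$ components, so $X+Y=n+s-N$.
Together with $X+Y+Z=2n$, this gives
\begin{equation}\label{eq:count}
  Z=Y+2N+(X-2s).
\end{equation}
Here $X\ge2s$, since anchored vertices are shared, and $Z$ is also the number of frozen roots.
We show that the right-hand side is in fact larger than $Z$.

\emph{Credits.}
The \emph{piece} of a frozen root $v$ is the set of active vertices reachable from $v$ along free arcs.
It contains the cluster of $v$ and contains no source.
Every vertex of the piece other than $v$ is regular and not anchored, so it is private and its only incoming arc is free.
Hence the pieces of different frozen roots are disjoint.

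If both arcs leaving $v$ are frozen, then $v$ is an isolated node of $H$ and is counted by $N$.
In this case we give $v$ two credits.
Otherwise, we give $v$ one credit for each free arc whose tail lies in its piece.
Writing $Y'$ for the number of free arcs whose tail lies in some piece, we hand out at most $Y'+2N$ credits in total.

\emph{There are at least $Z$ credits.}
Let $v$ be a frozen root without credit.
No free arc leaves $v$, so its cluster is $\{v\}$, and its load is at least $3$ because it is frozen.
Its two arcs are not both frozen.
They are not both anchored either, since they would then carry at most $2$.
So one arc is anchored and the other enters a frozen root $w$.
As $v$ is not loose, $w$ is not heavy.

Suppose that $w$ has at most one credit, and let $K$ be its cluster.
If $K=\{w\}$, then $\tau(K)=\fin(w)+d(w)\le8$.
Otherwise, $K$ consists of two vertices joined by the only free arc of the piece.
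The three arcs leaving $K$ are then anchored or frozen, so $\tau(K)\le12$.
In both cases a merge is possible, contrary to our assumption.

Thus $w$ has at least two credits, and it can pass one to $v$.
Since $w$ is private, it does so at most once.
Afterwards every frozen root has a credit, and we obtain $Z\le Y'+2N$.

\emph{The count is not tight.}
Comparing this with \eqref{eq:count} yields $Y'=Y$ and $X=2s$.
Pieces contain no sources, so no free arc leaves a source.
Each source therefore has two arcs carrying at most $4$ each, and its demand is at most $8$.

Among the vertices with an incoming arc, let $v$ be the first in a topological order.
All arcs entering $v$ come from sources.
These arcs are not free, so $v$ is regular rather than early, and it must have at least three incoming arcs.
Then $v$ is anchored and $X>2s$, a contradiction.
\end{proof}

\section{Rounding at No Extra Cost}\label{sec:exact}

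We now remove the additive term $2k\beta$ from Theorem~\ref{thm:penalty}.
Let $\alpha_k:=288\ln(2k)+1444$.

\begin{theorem}\label{thm:main}
Let $f$ be a flow to $k$ sinks and let $c$ be arc costs.
Suppose that $c\ge0$ or that $f$ is acyclic.
In deterministic polynomial time one can compute a confluent flow $F$ with $\supp(F)\subseteq\supp(f)$,
\[
  c(F)\le c(f),\qquad\text{and}\qquad \cng(F)\le\alpha_k\cng(f).
\]
\end{theorem}

Doubling the capacity lowers the optimal splittable cost by some amount, and we spend exactly this amount on the additive term.
By convexity, further capacity lowers the cost at most linearly.
The penalty grows exponentially, so the rounded flow cannot afford a large congestion.

\begin{proof}
If $c\ge0$, then canceling directed cycles raises neither the cost nor any load, so we may assume that $f$ is acyclic.
The case $f=0$ is trivial, and otherwise we scale so that $\cng(f)=1$.
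Restrict the graph to $\supp(f)$.
Using linear programming, compute a flow $g$ of minimum cost subject to $\cng(g)\le2$, and let
\[
  \Delta:=c(f)-c(g)\ge0 .
\]

First suppose that $\Delta>0$.
Apply Theorem~\ref{thm:penalty} to the flow $g/2$ with demands $d/2$, costs $2c$, and $\beta:=\Delta/(2k)$.
Let $F$ be twice the resulting flow and let $\gamma:=\cng(F)$.
Then
\begin{equation}\label{eq:pay}
  c(F)+\frac{\Delta}{2k}\,(3/2)^{(\gamma-2)/58}\;\le\;c(g)+\Delta\;=\;c(f).
\end{equation}
In particular, $c(F)\le c(f)$.
To bound $\gamma$, we may assume that $\gamma>2$.
For $\theta:=1/(\gamma-1)$, the flow $\theta F+(1-\theta)f$ has congestion at most $\theta\gamma+1-\theta=2$.
Its cost is thus at least $c(g)=c(f)-\Delta$, which rearranges to
\[
  c(f)-c(F)\le(\gamma-1)\Delta .
\]
Combining this with \eqref{eq:pay} gives $(3/2)^{(\gamma-2)/58}\le2k\gamma$.
Since $58/\ln(3/2)\le144$ and $\ln\gamma\le\gamma/290+5$, we find that
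\[
  \gamma\le2+144\bigl(\ln(2k)+\ln\gamma\bigr)\le722+144\ln(2k)+\gamma/2 .
\]
Hence $\gamma\le\alpha_k$.

Now suppose that $\Delta=0$.
Apply Theorem~\ref{thm:penalty} to $f$ with zero costs and $\beta:=1$.
The resulting flow $F$ has $\cng(F)\le1+72\ln(2k)\le\alpha_k$.
As $\supp(F)\subseteq\supp(f)$, the vector $(1+\varepsilon)f-\varepsilon F$ is a flow of congestion at most $2$ for small $\varepsilon>0$.
Its cost is at least $c(g)=c(f)$, and so $c(F)\le c(f)$.
\end{proof}

Applying the theorem to a cheapest splittable flow of congestion at most $U$ gives the following.

\begin{corollary}
There is a deterministic polynomial-time algorithm that, for every feasible instance of \textsc{MCCF}, returns a confluent flow of at most the optimal cost and of congestion at most $\alpha_kU$.
\end{corollary}

By the lower bounds of Chen et al.~\cite{CKL} stated in the introduction, $\alpha_k$ cannot be replaced by $o(\log k)$ in Theorem~\ref{thm:main}.
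The same holds for the corollary unless $\mathrm{P}=\mathrm{NP}$.

Because Theorem~\ref{thm:main} allows costs of both signs, it also has a polyhedral form.

\begin{corollary}\label{cor:convex}
Every acyclic flow $f$ is a convex combination of confluent flows of congestion at most $\alpha_k\cng(f)$.
\end{corollary}
\begin{proof}
Let $\mathcal{F}$ be the set of confluent flows with support in $\supp(f)$ and congestion at most $\alpha_k\cng(f)$.
This set is finite, since each member is determined by a choice of outgoing arcs.
If $f$ were not in its convex hull, then a separating hyperplane would give costs $c$ with $c(F)>c(f)$ for all $F\in\mathcal{F}$.
This contradicts Theorem~\ref{thm:main}, whose proof of existence applies equally to real data.
\end{proof}

\section{Outlook}

We showed that the cost of a flow can be preserved exactly when it is made confluent, with a loss in congestion of the same order as without costs.
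The constant in $\alpha_k$ is far from the bound $1+\ln k$ of the cost-free setting, and we do not know whether costs force a larger leading constant.
Our counting argument relies on all vertices having the same capacity, so nonuniform capacities will need further ideas.
Finally, it would be interesting to know whether flows with two permitted successors per vertex~\cite{DSVW} can achieve constant congestion at no extra cost.

\end{document}
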